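# Stability to arbitrary order and Lyapunov instability of large quasi-periodic waves on the β-plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feola, Franzoi and Montalto proved that the large quasi-periodic traveling waves of the forced β-plane equation on $\mathbb T^2$ are stable for a time $\delta^{-1}$ under perturbations of size $\delta$ in $H^s$. For almost every forcing we prove stability for a time $\delta^{-N}$, for any prescribed $N$, when $s$ is large. We also prove that the same waves are Lyapunov unstable, with escape time $O(\delta^{-2s-1})$.

## 1. Introduction

Consider zero-mean solutions on $\mathbb T^2$ of
$$\partial_tv+\{\chi,v\}=\beta\,\partial_1\chi+\lambda^\alpha f(\lambda\omega t-\mathsf Jx),\qquad -\Delta\chi=v. \tag{1}$$
Here $\{\chi,v\}=\nabla^\perp\chi\cdot\nabla v$ and $\xi^\perp=(\xi_2,-\xi_1)$. We fix $\beta\ne0$, $1<\alpha<2$, and an integer $\nu\times2$ matrix $\mathsf J$ of rank 2. The frequency $\omega$ lies in $\Omega=\{1\le|\omega|\le2\}\subset\mathbb R^\nu$.

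Put $k_\ell=-\mathsf J^T\ell$, and let $\mathcal I$ contain one element of each pair $\pm\ell\in\mathbb Z^\nu$ with $k_\ell\neq0$. The forcing is a smooth function
$$f(\theta)=\sum_{\ell\in\mathcal I}f_\ell\cos(\ell\cdot\theta).$$

### Previous results

Bianchini, Franzoi, Montalto and Terracina [1] constructed large traveling waves $v_\lambda(t,x)$ solving (1), for large $\lambda$ and most $\omega$. Feola, Franzoi and Montalto [2] proved that they are stable in $H^s$, $s>2$, for a time $c\delta^{-1}$. They describe the long-time dynamics near quasi-periodic fluid waves as widely open.

Stability for times $\delta^{-N}$ is known near equilibria of semilinear equations [3], for one-dimensional water waves [4], and near KAM tori of semilinear equations with external potentials [5]. For water waves on $\mathbb T^2$, the best lifespan I know of is quadratic [6].

In the opposite direction, Alazard and Said [7] proved generic norm growth for the Euler equation. Their proof uses the conservation of vorticity along trajectories, which fails for (1). I know of no earlier nonlinear instability result for the linearly stable waves $v_\lambda$.

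### The result

"Almost every $f$" refers to any law under which the $f_\ell$ are independent, have densities, and almost surely decay rapidly. For example, $f_\ell$ may be uniform on $[-e^{-|\ell|},e^{-|\ell|}]$.

**Theorem 1.** There are numbers $s_N\ge N$, depending only on $N$ and $\mathsf J$, with the following property. For almost every $f$ and every $s>2$ there are sets $\mathcal O_{\lambda,s}\subset\Omega$ with
$$|\Omega\setminus\mathcal O_{\lambda,s}|\to0\quad\text{as }\lambda\to\infty\text{ outside a null set},$$
such that the following hold for $\omega\in\mathcal O_{\lambda,s}$.

**(a) Stability.** If $s\ge s_N$, $\delta$ is small and $\|v(0)-v_\lambda(0)\|_{H^s}\le\delta$, then
$$\|v(t)-v_\lambda(t)\|_{H^s}\le2\delta\qquad\text{for }|t|\le\delta^{-N}.$$

**(b) Instability.** For every $\Theta>1$ there is $C$ such that, for all small $\delta$, some solution satisfies
$$\|v(0)-v_\lambda(0)\|_{H^s}\le\delta,\qquad \sup_{0\le t\le C\delta^{-2s-1}}\|v(t)-v_\lambda(t)\|_{H^s}\ge\Theta\delta .$$
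Moreover, solutions starting arbitrarily close to $v_\lambda$ reach arbitrarily large $H^s$ distance from it.

Thus the escape time lies between two powers of $1/\delta$, and both exponents tend to infinity with $s$. Some genericity is necessary in (a): for zonal forcing the time $\delta^{-1}$ of [2] is optimal (Section 7).

As in [2], how large $\lambda$ must be depends on $s$, hence on $N$. We do not claim that one wave is stable to all orders simultaneously, and we do not compute $s_N$.

The main obstacle to (a) is that the Rossby frequencies $\beta\xi_1/|\xi|^2$ are highly resonant and accumulate at zero. Sections 3 and 4 show that finitely many Fourier coefficients of the force remove all resonances of a given order, with polynomial bounds. The key is that the Floquet exponents extend smoothly to the projective plane. For (b), we use an auxiliary wave of size $\delta$ to tune a very short wave to zero frequency. The short wave then shears the fluid for a long time.

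## 2. Reduced waves

Replacing $v(t)$ by $\lambda^{-1}v(t/\lambda)$ gives
$$\partial_tv+\{\chi,v\}=b\,\partial_1\chi+F(\omega t-\mathsf Jx),\qquad b=\beta/\lambda,\quad F=\lambda^{\alpha-2}f. \tag{2}$$

**Notation.** Let $e_\xi=e^{i\xi\cdot x}$, $\langle\xi\rangle=\max(1,|\xi|)$ and $\partial_\omega=\omega\cdot\partial_\varphi$. The normalized $L^2(\mathbb T^2)$ product is $(\cdot,\cdot)$.

A *profile* is a function of $\theta=\varphi-\mathsf Jx\in\mathbb T^\nu$. We use the norms $|V|_\sigma=\sup_\ell\langle\ell\rangle^\sigma|V_\ell|$. We consider operators of the form
$$A(\varphi)e_\xi=\sum_\ell a_\ell(\xi)e^{i\ell\cdot\varphi}e_{\xi+k_\ell},$$
and call the $a_\ell(\xi)$ their *weights*. We write $A\in\mathcal O^m$ if $|a_\ell(\xi)|\lesssim\langle\ell\rangle^{-\sigma}\langle\xi\rangle^m$. The $\varphi$-average of a profile or operator is denoted $[\,\cdot\,]$. Note that $[A]$ is diagonal.

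**Regularity convention.** Every argument below has finitely many steps. Each step lowers $\sigma$ by an amount independent of the initial regularity $S$. We take $S$ large enough and do not record $\sigma$. For profiles, $O(\cdot)$ refers to $|\cdot|_\sigma$.

**Straightening.** Suppose $V$ is a small real odd profile of zero spatial mean solving (2), with velocity $u_V$. Suppose $h$ is a small real odd profile with
$$(\partial_\omega+u_V\cdot\nabla)(x+h)=0. \tag{3}$$
Put $\mathcal Bw=w(x+h)$ and $J=I+Dh$. Then $(\partial_\omega+u_V\cdot\nabla)\mathcal B=\mathcal B\partial_\omega$. The profile $\det J$ is transported. For irrational $\omega$ it is therefore constant, hence equal to 1.

Consequently $v=V+\mathcal Bw$ solves (2) if and only if
$$\partial_tw+\{\mathcal Gw,w\}=\mathcal Kw,\qquad \mathcal G=(-\operatorname{div}G\nabla)^{-1},\quad\mathcal K=X\cdot\nabla\mathcal G. \tag{4}$$
Here $\mathcal Ge_0=0$, and
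$$G=\mathcal B^{-1}(JJ^T),\qquad X=\mathcal B^{-1}\big(J((b,0)+\nabla^\perp V)\big)$$
are real even profiles.

**Definition.** A triple $p=(\omega,b,F)$ is *$(\gamma,S,\eta)$-good* if there are $V,h$ as above, an operator $W$, and a real odd function $\mu$ on $\mathbb Z^2$ such that:

- **(G1)** The quantities $|b|$, $|F|_S$, $|V|_S$, $|h|_S$ and $\sup_\xi\langle\xi\rangle|\mu(\xi)|$ are at most $\eta$. The weights of $W^{\pm1}-I$ are at most $\eta\langle\ell\rangle^{-S}\langle\xi\rangle^{-1}$.
- **(G2)** $W$ has real weights, fixes $e_0$, and preserves real functions and zero mean. With $\mathcal D=\operatorname{diag}(i\mu(\xi))$,
$$\partial_\omega W=\mathcal KW-W\mathcal D,\qquad[W]=I. \tag{5}$$
- **(G3)** For $\ell\ne0$ and $\xi\in\mathbb Z^2$,
$$|\omega\cdot\ell|\ge\gamma|\ell|^{-\nu-2},\qquad|\omega\cdot\ell+\mu(\xi)-\mu(\xi+k_\ell)|\ge\gamma(|\ell|\langle\xi\rangle)^{-\nu-2}.$$

Our only input from KAM theory is the following.

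**Theorem A** ([1]; [2, Theorem 3.1, Proposition 3.2, Lemma 3.9, §3.4]). Fix $f\neq0$, $S$ and $\eta>0$. For large $\lambda$, outside a set of $\omega$ whose measure tends to zero, the rescaled wave satisfies (3), (G1) and (G2). The functions $\omega\mapsto\mu(\xi)$ are $\eta$-Lipschitz.

In [2], $W$ is real, reversibility preserving and momentum preserving, which gives the stated structure. The normalization $[W]=I$ is obtained by replacing $W$ with $W[W]^{-1}$.

By the Lipschitz bound, each divisor in (G3) has slope at least $1/2$ in the direction of $\ell$. Summing over $\ell$ and $\xi$, we see that (G3) excludes an additional set of measure $O(\gamma)$.

## 3. Floquet exponents on the projective plane

View $\mathbb Z^2\subset\mathbb R^2\subset\mathbb{RP}^2$. Let $\mathcal X_M$ be the algebra of restrictions to $\mathbb Z^2$ of functions in $C^M(\mathbb{RP}^2)$, with the quotient norm. The chart $(1/\xi_1,\xi_2/\xi_1)$ and its analogue give the following facts.

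- Translation by $k$ has norm at most polynomial in $\langle k\rangle$.
- The functions $\xi_i/|\xi|^2$ and $\xi_i\xi_j/|\xi|^2$, set to zero at the origin, belong to $\mathcal X_M$.
- $\|1_{\{\xi\}}\|_{\mathcal X_M}\lesssim\langle\xi\rangle^{2M}$.
- Finite differences of order $n\le M$ of an element of $\mathcal X_M$ are $O(\langle\xi\rangle^{-n})$.

Write $A\in\mathcal C$ if $\|a_\ell\|_{\mathcal X_M}\lesssim\langle\ell\rangle^{-\sigma}$. This class is closed under products and contains $\mathcal O^{-2M-3}$. In a product, only the right factor loses regularity.

The operator $H=\operatorname{div}\big((G-I)\nabla\big)(-\Delta)^{-1}$ is small in $\mathcal C$, and
$$\mathcal G=(-\Delta)^{-1}\sum_{n\ge0}H^n .$$
Hence $\mathcal G\in\mathcal O^{-2}$, and $\nabla\mathcal G,\mathcal K\in\mathcal C\cap\mathcal O^{-1}$ depend smoothly on $(G,X)$.

For a finite set $\mathcal I_0\subset\mathcal I$ and $a\in\mathbb R^{\mathcal I_0}$, let $p+a$ be the triple with forcing $F+\sum a_\ell\cos(\ell\cdot\theta)$.

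**Proposition 2.** Given $\mathcal I_0,L,M$, there is $S$ such that the following holds for every $\gamma$ and all small $\eta$. At each good $p$ we have $W^{\pm1}\in\mathcal C$ and $\mu\in\mathcal X_M$. Moreover, there are polynomials $\tilde\mu,\tilde G,\tilde X$ in $a$, of degree at most $L$ and with coefficients in $\mathcal X_M,C^0,C^0$ respectively, such that:

1. If $p+a$ is good, then $(\mu,G,X)_{p+a}=(\tilde\mu,\tilde G,\tilde X)(a)+O(|a|^{L+1})$ in the sup norm, uniformly in $p$.
2. As $\eta\to0$, the coefficients converge uniformly to those at the rest state $(\omega,0,0)$.

*Proof.* **The wave.** Write the profile equation as $\mathcal F(V)=F$, with $\mathcal F$ quadratic. At a good point,
$$\mathcal F'(V)=\mathcal BW(\partial_\omega-\mathcal D)W^{-1}\mathcal B^{-1}.$$
By (G3) with $\xi=0$, this is invertible, with finite loss, on profiles of zero spatial mean. Likewise $\partial_\omega+u_V\cdot\nabla$ is invertible on profiles of zero average.

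We can therefore solve (2) and (3) order by order in $a$. The sources have the required zero means, because the nonlinear terms are divergences. This gives polynomials $\tilde V,\tilde h$ with residuals $O(|a|^{L+1})$.

If $p+a$ is good, then $|a|\lesssim\eta$. Put $E=V_{p+a}-\tilde V(a)$. Inverting $\mathcal F'(V_{p+a})$ and interpolating gives
$$|E|_\sigma\lesssim|a|^{L+1}+|E|_{\sigma+c}^2\lesssim|a|^{L+1}+|E|_{\sigma+2c}|E|_\sigma .$$
Since $|E|_{\sigma+2c}\lesssim\eta$, we get $E=O(|a|^{L+1})$. Equation (3) gives the same bound for $h_{p+a}-\tilde h(a)$.

Composition and inversion of diffeomorphisms are smooth with finite loss. We thus obtain the expansions of $G$, $X$ and $\mathcal K$. The coefficients $\mathcal K_\iota$ of the last lie in $\mathcal C\cap\mathcal O^{-1}$.

**The formal eigenvalue problem.** We solve (5) modulo degree $L+1$. At the multi-index $\iota\ne0$, write the unknown coefficient as $W_\iota=WY$. The equation becomes
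$$\partial_\omega Y-[\mathcal D,Y]+\mathcal D_\iota=\text{known terms}.$$
Its average determines $\mathcal D_\iota$, and (G3) determines $Y-[Y]$. The condition $[W_\iota]=0$ determines $[Y]$. This gives polynomials $\tilde W$ and $\tilde{\mathcal D}=i\tilde\mu$ whose coefficients grow polynomially in $\xi$, with an exponent independent of $S$.

**Regularity in $\xi$.** In the ring of truncated series, $\tilde{\mathcal D}=[\tilde{\mathcal K}\tilde W]$ and $\tilde W=\Gamma(\tilde W)$, where
$$\Gamma(U)=I+\partial_\omega^{-1}\big(\tilde{\mathcal K}U-U[\tilde{\mathcal K}U]\big)$$
and $\partial_\omega^{-1}$ discards averages.

Suppose the coefficients of lower degree lie in $\mathcal O^0$. Since $\tilde{\mathcal K}$ has order $-1$, this identity improves $W_\iota\in\mathcal O^m$ to $W_\iota\in\mathcal O^{\max(m-1,-1)}$. By induction, all coefficients lie in $\mathcal O^0$.

If $U,U'$ have coefficients in $\mathcal O^0$ and $U-U'\in\mathcal O^m$, then $\Gamma(U)-\Gamma(U')\in\mathcal O^{m-1}$. Therefore $\tilde W-\Gamma^n(I)\in\mathcal O^{-n}$. Since $\Gamma^n(I)\in\mathcal C$, taking $n=2M+3$ shows that $\tilde W$ and $\tilde{\mathcal D}$ have coefficients in $\mathcal C$, with uniform bounds. Also
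$$W^{-1}=\sum_{i<n}(I-W)^i+(I-W)^nW^{-1}\in\mathcal C.$$

**Comparison.** The operator $Y=W_{p+a}^{-1}\tilde W(a)$ satisfies
$$\partial_\omega Y-\mathcal D_{p+a}Y+Y\tilde{\mathcal D}(a)=O(|a|^{L+1})\quad\text{in }\mathcal O^0.$$
Taking the average and using $[Y]=I+O(\eta)$ proves assertion 1.

As $\eta\to0$, every operator and inverse used above converges, with finite loss, to its value at rest. Hence the coefficients of $\tilde G,\tilde X$ converge, and those of $\tilde\mu$ converge at each $\xi$. Running the proof with $M+1$ bounds the latter in $\mathcal X_{M+1}$. Arzelà–Ascoli then gives assertion 2. ∎

Taking $a=0$ shows that $(\mu,G,X)$ is determined by $p$. The conditions defining goodness are compact for convergence of Fourier coefficients. So the good set is closed, and $\mu(\xi),G,X$ are continuous on it.

## 4. Non-resonance for almost every forcing

Call $(\ell;\xi_1,\dots,\xi_n)$ *trivial* if $\ell=0$ and the nonzero $\xi_i$ split into pairs $\{\xi,-\xi\}$. Its *size* is $\max(\langle\ell\rangle,|\xi_1|,\dots,|\xi_n|)$.

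Write $G(\xi)=\xi^TG\xi$, and define on $\mathbb R^2\setminus\{0\}$
$$m(\xi)=\Big[\frac{X\cdot\xi}{G(\xi)}\Big],\qquad g(\xi)=\Big[\frac1{G(\xi)}\Big].$$

**Proposition 3.** For every $r$ there are $\tau_r$, $S$ and a finite set $\mathcal I_0$ with the following property. Fix $\gamma$, a small $\eta$, and $\omega$, $b$, $(F_\ell)_{\ell\notin\mathcal I_0}$. For almost every $(F_\ell)_{\ell\in\mathcal I_0}$ such that $p$ is good:

- **(NR$_r$)** There is $c>0$ such that every nontrivial tuple with $n\le r$ and size $R$ satisfies
$$\Big|\omega\cdot\ell+\sum_i\mu(\xi_i)\Big|\ge cR^{-\tau_r}.$$
- **(T)** The function $m/g$ is not linear.

The proof occupies the rest of this section.

### 4.1. Plane waves

Take $b=0$ and $F=a\cos(\ell\cdot\theta)$, and write $k=k_\ell$, $\varpi=\omega\cdot\ell$. Then (2) and (3) have the exact solution
$$V=\frac a\varpi\sin(\ell\cdot\theta),\qquad h=-\frac{a\,k^\perp}{\varpi^2|k|^2}\sin(\ell\cdot\theta). \tag{6}$$
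If $k^\perp\cdot\xi=0$, then $\mu(\xi)=0$.

Otherwise, as for Kolmogorov flow [8], insert $e^{i\varpi Et}\sum_nc_ne^{in\varpi t}e_{\xi+nk}$ into the linearization of (2). This gives
$$(E+n)c_n=y\big((1-\epsilon_{n-1})c_{n-1}+(1-\epsilon_{n+1})c_{n+1}\big), \tag{7}$$
$$y=-\frac{a\,k^\perp\cdot\xi}{2\varpi^2|k|^2},\qquad\epsilon_n=\frac{|k|^2}{|\xi+nk|^2}.$$
The formal eigenvalue issuing from $c_n=\delta_{n0}$ is $E=\sum_{q\ge1}y^{2q}E_q$. Each $E_q$ is a polynomial in finitely many $\epsilon_n$.

Formal eigenvalues are unique and are unchanged by conjugation with $\mathcal B$. So the coefficient of $a^{2q}$ in $\tilde\mu$ at rest is $\varpi(2\varpi^2|k|^2)^{-2q}z_{q,k}$, where
$$z_{q,k}(\xi)=(k^\perp\cdot\xi)^{2q}E_q .$$
These functions are odd, and they are bounded by Proposition 2. The formula then shows that they extend smoothly across the line at infinity. For example, $E_1=(1-\epsilon_0)(\epsilon_{-1}-\epsilon_1)$.

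**Lemma 4.** Let $\Lambda$ be a real distribution on $\mathbb{RP}^2$, odd under $\xi\mapsto-\xi$. Suppose it is a finite sum of point masses on $\mathbb Z^2$ and of distributions supported at single points at infinity. If $\Lambda z_{q,k_\ell}=0$ whenever $q\ge1$ and $k_\ell\ne0$, then $\Lambda=0$.

*Proof.* A smooth odd function has an expansion $z\sim\sum_{n\text{ odd}}|\xi|^{-n}z^{(n)}(\arg\xi)$ at infinity, containing only odd angular harmonics. On such functions,
$$\Lambda z=\sum_ic_iz(\xi_i)+\sum_n\Lambda_n(z^{(n)}).$$
Here the $\xi_i\ne0$ are distinct up to sign, and the finitely many $\Lambda_n$ are finitely supported real distributions on the circle.

The term $\Lambda_n(z^{(n)}_{q,k})$ is a homogeneous polynomial in $k$ of degree $4q+n$. A rank-two lattice with finitely many lines removed is Zariski dense. So $\Lambda z_{q,k}=0$ holds as an identity of rational functions of $k$.

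For $q=1$, only the term $z_{1,k}(\xi_i)$ has the irreducible denominator $|k-\xi_i|^2$, and this factor does not cancel. Hence all $c_i$ vanish. By homogeneity, $\Lambda_n(z_{q,k}^{(n)})=0$ for every $n$ and every real $k$.

When all $\epsilon_n$ vanish, (7) is solved by $E=0$ and the Bessel functions $c_n=J_n(2y)$. First-order perturbation theory gives
$$E=-\sum_nn\,J_n(2y)^2\epsilon_n+O(\epsilon^2).$$
The coefficient of $y^{2q}$ in $J_n(2y)^2$ is $(-1)^{q+n}\binom{2q}{q+n}/q!^2$.

Identify $\mathbb R^2$ with $\mathbb C$ and write $\xi=k\zeta$. Then $\epsilon_n=1/\big((\zeta+n)(\bar\zeta+n)\big)$, and $z_{q,k}$ is a nonzero multiple of $(\zeta-\bar\zeta)^{2q}E_q$. Expand this at infinity in powers of $\zeta$ and $\bar\zeta$. Only terms linear in $\epsilon$ contribute to $\zeta^{2q-1}$. By partial fractions, its coefficient is
$$-\frac1{q!^2}\sum_{|n|\le q}(-1)^{q+n}\binom{2q}{q+n}\frac n{\bar\zeta+n}=\binom{2q}q\prod_{n=1}^q\frac1{\bar\zeta^2-n^2}.$$
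Thus every monomial $\zeta^{2q-1}\bar\zeta^{-2q-2l}$, $l\ge0$, has a nonzero coefficient. In other words, $z_{q,k}^{(2l+1)}$ contains the angular harmonic $4q+2l-1$.

Rotating $k$ isolates this harmonic, so
$$\Lambda_{2l+1}\big(e^{i(4q+2l-1)\arg\xi}\big)=0\qquad(q\ge1).$$
The left side is an exponential polynomial in $q$, so it vanishes for all $q\in\mathbb Z$. Complex conjugation gives the other odd residue class modulo 4. Hence $\Lambda$ annihilates all odd functions. Being odd, it is zero. ∎

### 4.2. A uniform version

The use of polynomial interpolation to handle colliding points is borrowed from [9, 10].

**Lemma 5.** Let $M=2r$. There are $c>0$ and a finite family $\mathcal Z$ of the functions $z_{q,k_\ell}$ such that
$$\max_{z\in\mathcal Z}|\Lambda z|\ge c\|\Lambda\|_{\mathcal X_M^*}$$
for every $\Lambda=\sum_{i\le r}c_i(\delta_{\xi_i}-\delta_{-\xi_i})$ with $c_i\in\mathbb R$ and $\xi_i\in\mathbb Z^2$.

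*Proof.* Embed $\mathbb{RP}^2$ in a Euclidean ball and extend functions to that ball. Any $z\in C^M$ agrees, at any $M$ given points, with a polynomial of degree less than $M$ whose coefficients are $O(\|z\|_{C^M})$. Indeed, write
$$z(x)=z(x_1)+(x-x_1)\cdot z_1(x),\qquad z_1\in C^{M-1},$$
and interpolate $z_1$ at the remaining points by induction. So $\|\Lambda\|$ is controlled by the restriction of $\Lambda$ to a fixed finite-dimensional space.

If the lemma failed, there would be functionals of norm one tending to zero on each $z_{q,k_\ell}$. By the previous paragraph, a weak-* limit is nonzero. It is odd and finitely supported. Since lattice points are isolated, it has the form considered in Lemma 4. This is a contradiction. ∎

### 4.3. Proof of Proposition 3

Choose $\mathcal I_0$ and $L\ge2$ so that each element of $\mathcal Z$ occurs as a coefficient of $\tilde\mu$ at rest, up to a factor bounded away from zero.

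Tuples whose nonzero vectors pair off are handled by (G3). For any other tuple of size $R$, put $\Lambda=\frac12\sum(\delta_{\xi_i}-\delta_{-\xi_i})$. Then $\Lambda\mu=\sum\mu(\xi_i)$. Testing on indicators gives $\|\Lambda\|\gtrsim R^{-2M}$.

By Lemma 5 and Proposition 2(2), at every good point the polynomial $\omega\cdot\ell+\Lambda\tilde\mu(a)$ has a nonconstant coefficient of size $\gtrsim R^{-2M}$. The smallness of $\eta$ needed for this does not depend on the tuple.

Cover the good values of $(F_\ell)_{\ell\in\mathcal I_0}$ by $O(\rho^{-|\mathcal I_0|})$ balls of radius $\rho\le1$ centered at good points. On each ball the polynomial has supremum $\gtrsim\rho^LR^{-2M}$. At good points of the ball it approximates $\omega\cdot\ell+\Lambda\mu$ within $O(\rho^{L+1})$.

For a nonzero polynomial $P$ of degree at most $L$ on a ball $B$, the Remez inequality gives $|\{|P|\le t\sup_B|P|\}|\lesssim t^{1/L}|B|$. Therefore
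$$\big|\{p\text{ good}:|\omega\cdot\ell+\Lambda\mu|\le\rho^{L+1}\}\big|\lesssim(\rho R^{2M})^{1/L}. \tag{8}$$

Letting $\rho\to0$ shows that exact resonances form a null set. There are $O(R^{\nu+2r})$ tuples of size at most $R$. Taking $\rho=R^{-2M-L(\nu+2r+2)}$ and applying Borel–Cantelli proves (NR$_r$).

For (T), a direct calculation from (6) gives
$$m(\xi)=a^2\frac{(k^\perp\cdot\xi)^2(k\cdot\xi)}{\varpi^3|k|^2|\xi|^4}+O(a^3),\qquad g(\xi)=|\xi|^{-2}+O(a).$$
The quantity $\frac mg(k+k^\perp)-\frac mg(k)-\frac mg(k^\perp)$ is a smooth function of $(G,X)$, and its $a^2$ coefficient at rest is nonzero. The argument for (8) shows that its zero set is null. ∎

## 5. Stability

**Proposition 6.** Assume (NR$_{N+1}$). There is $s_*$, depending only on $N$ and $\tau_{N+1}$, such that the following holds for $s\ge s_*$, $S$ large and $\eta$ small. Solutions of (2) starting $\delta$-close to $V$ in $H^s$, with $\delta$ small, stay $2\delta$-close for $|t|\le c\delta^{-N}$.

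We construct a modified energy. As in [4], reversibility eliminates the resonant terms.

*Proof.* Put $w=W\psi$. Equation (4) becomes
$$\partial_t\psi=\mathcal D\psi+Q(\psi,\psi),\qquad Q(\psi_1,\psi_2)=-W^{-1}\{\mathcal GW\psi_1,W\psi_2\}.$$
We have $Q(e_k,e_\xi)=\sum_\ell q_\ell(k,\xi)e^{i\ell\cdot\varphi}e_{\xi+k+k_\ell}$ with **real** $q_\ell$.

**Weighted shifts.** Let $\operatorname{Op}(\mathsf n,a)e_\xi=a(\xi)e_{\xi+\mathsf n}$. With $\Delta^\iota$ denoting finite differences, put
$$|a|_{d,\rho}=\max_{|\iota|\le\rho}\sup_\xi\langle\xi\rangle^{|\iota|-d}|\Delta^\iota a(\xi)|.$$
Let $\mathcal P_n^d$ consist of the operators
$$\sum_{\ell,\mathbf k}e^{i\ell\cdot\varphi}\psi_{k_1}\cdots\psi_{k_n}\operatorname{Op}(\mathsf n,a_{\ell,\mathbf k}),\qquad\mathsf n=k_\ell+\sum_i k_i,$$
with $k_i\neq0$ and $|a_{\ell,\mathbf k}|_{d,\rho}\lesssim\langle\ell\rangle^{-\sigma}\langle\mathbf k\rangle^\kappa$. We start with $\rho=N+1$. The exponent $\kappa$ may increase at each step, but **it never depends on $s$ or $S$**.

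An element of $\mathcal P^0_n$ has $L^2$ operator norm $\lesssim\|\psi\|_{H^{\kappa+2}}^n$. The product of two shifts has weight $a(\cdot+\mathsf n')a'$, and for $d\in\{0,1\}$,
$$|a(\cdot+\mathsf n)-a|_{d-1,\rho-1}\lesssim\langle\mathsf n\rangle^{\rho+2}|a|_{d,\rho}.$$
So orders add under products, and commutators gain one order at the cost of one unit of $\rho$.

**The equation for $z=\langle\nabla\rangle^s\psi$.** We have $\partial_tz=(\mathcal D+T)z$, where $T$ has weights
$$\frac{\langle\xi+k+k_\ell\rangle^s}{\langle\xi\rangle^s}\Big(q_\ell(k,\xi)1_{|k|\le|\xi|}+q_\ell(\xi,k)1_{|k|<|\xi|}\Big).$$
With $u(\psi)=\nabla^\perp\mathcal GW\psi$, we claim that
$$T+u(\psi)\cdot\nabla\in\mathcal P^0_1. \tag{9}$$
By Proposition 2, both $Q(\cdot,e_k)$ and
$$Q(e_k,\cdot)+u(e_k)\cdot\nabla=-W^{-1}[u(e_k)\cdot\nabla,W]$$
have order zero, with polynomial loss in $k$.

For $|\xi|\gg|k|+\langle\ell\rangle$, the cutoffs equal 1. There the ratio of Sobolev weights is 1 plus a symbol of order $-1$ and size $O_s(|k|+\langle\ell\rangle)$.

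In the remaining region, powers of $\langle\xi\rangle$ are absorbed by powers of $\langle k\rangle\langle\ell\rangle$. The ratio is $O_s(\langle\ell\rangle^s)$ on the support of the cutoffs, so it does not affect $\kappa$. This proves (9).

Since $u$ is real and divergence free, $T+T^*\in\mathcal P^0_1$. Hence, for $A\in\mathcal P_n^0$,
$$AT+T^*A=[A,T]+(T+T^*)A\in\mathcal P^0_{n+1}. \tag{10}$$

**Divisors.** For $n\le N-1$, set
$$\mathsf d(\xi)=\mathsf d_0+\mu(\xi)-\mu(\xi+\mathsf n),\qquad \mathsf d_0=\omega\cdot\ell+\sum_i\mu(k_i).$$
Define $\mathsf d^{-1}(\xi)=0$ when $(\ell;\mathbf k,\xi,-\xi-\mathsf n)$ is trivial. If $(\ell;\mathbf k)$ is trivial, then $\mathsf d^{-1}\equiv0$.

Otherwise, let $R$ be the size of $(\ell;\mathbf k)$ and $\tau=\tau_{N+1}$. Since $|\mu(\xi)|\lesssim\langle\xi\rangle^{-1}$, for $|\xi|\ge CR^{\tau+1}$ we have
$$|\mathsf d|\ge|\mathsf d_0|/2\gtrsim R^{-\tau}.$$
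For smaller $\xi$, (NR$_{N+1}$) gives $|\mathsf d^{-1}|\lesssim R^{\tau(\tau+1)}$. This use of accumulating frequencies appears in [11]. Using the symbol bounds for $\mu$ in the first region and $|\xi|\lesssim R^{\tau+1}$ in the second, we obtain
$$|\mathsf d^{-1}|_{0,\rho}\lesssim R^{C(\tau,\rho)}. \tag{11}$$

**The energy.** Let
$$\mathcal E=\operatorname{Re}(Az,z),\qquad A=\sum_{n<N}A_n,\quad A_0=I,\quad A_n\in\mathcal P_n^0.$$
By approximation, it suffices to compute with $H^{s+1}$ solutions. Then
$$\dot{\mathcal E}=\operatorname{Re}\big((\dot A+[A,\mathcal D]+AT+T^*A)z,z\big).$$
In degree $n$, this operator has weights $i\,\mathsf d\,a+c$. Here $a$ are the weights of $A_n$, and $c$ are those of
$$C_n=A_{n-1}T+T^*A_{n-1}+d_\psi A_{n-1}\big(Q(\psi,\psi)\big).$$
By (10) and the polynomial bounds on $q_\ell$, we have $C_n\in\mathcal P^0_n$. Choose $a=i\,\mathsf d^{-1}c$. By (11), $A_n\in\mathcal P_n^0$. Inductively, $a\in i^n\mathbb R$ and $c\in i^{n-1}\mathbb R$.

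In degrees $n<N$, only trivial tuples remain. The corresponding monomial $\psi_{k_1}\cdots\psi_{k_n}z_\xi z_{-\xi-\mathsf n}$ vanishes if one index is zero. Otherwise $n$ is even and the monomial is real. Its coefficient is then imaginary, so it contributes nothing to $\dot{\mathcal E}$.

For $s\ge s_*:=\kappa+3$ we conclude that
$$|\dot{\mathcal E}|\lesssim\|\psi\|_{H^s}^{N+2},\qquad\mathcal E=\|\psi\|_{H^s}^2\big(1+O(\|\psi\|_{H^s})\big).$$
On zero-mean functions, the $H^s$ norms of $(\mathcal BW)^{\pm1}$ tend to 1 as $\eta\to0$. A continuity argument finishes the proof. ∎

## 6. Instability

For a solution $w$ of (4), let $\Phi_t$ be the flow of $u_w=\nabla^\perp\mathcal Gw$. The first lemma is a version of Koch's argument [12].

**Lemma 7.** Let $s>2$, and let $w\in C([0,T];H^s)$ solve (4) with $\|D\Phi_T\|_\infty>\Theta$. For every $\delta'>0$ there is a solution $w'$ with
$$\|w'(0)-w(0)\|_{H^s}=\delta',\qquad\sup_{t\le T}\|w'(t)\|_{H^s}\ge\tfrac12\Theta^s\delta' .$$

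*Proof.* Since $\det D\Phi_T=1$, there are $\zeta\in\mathbb Z^2$ and a bump function $\chi_0$ with $|D\Phi_T^{-T}\zeta|>\Theta|\zeta|$ on $\operatorname{supp}\chi_0$. Let $w_n=w+d_n$ be the solution for which $d_n(0)$ is the multiple of $\Delta(\chi_0\cos n\zeta\cdot x)$ with $H^s$ norm $\delta'$.

If the conclusion fails, the $w_n$ are bounded in $H^s$ on $[0,T]$. The difference satisfies both
$$\partial_td_n+u_{w_n}\cdot\nabla d_n=(X+\nabla^\perp w)\cdot\nabla\mathcal Gd_n,$$
$$\partial_td_n+u_w\cdot\nabla d_n=(X+\nabla^\perp w_n)\cdot\nabla\mathcal Gd_n .$$
The first equation gives $\|d_n\|_{H^{-1}}\lesssim n^{-s-1}$. The second then gives
$$d_n(T)=d_n(0)\circ\Phi_T^{-1}+O_{L^2}(n^{-s-1}).$$
The main term has $L^2$ norm $(1+o(1))\delta'|n\zeta|^{-s}$, and its phase gradient exceeds $\Theta|n\zeta|$. So all but a vanishing fraction of its mass lies at frequencies above $\Theta|n\zeta|$. The $H^s$ tail of $w(T)$ at these frequencies tends to zero. Therefore $\liminf\|w_n(T)\|_{H^s}\ge\Theta^s\delta'$, a contradiction. ∎

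**Proposition 8.** Let $s>2$, and let $P\ge4s+6$ be an integer. Assume (NR$_{3P+2}$) and (T), with $S$ large and $\eta$ small. There are $c,C>0$ such that, for every $\Theta\ge1$ and all small $\delta$, some solution of (4) satisfies
$$\|w(0)\|_{H^s}\le C\delta,\qquad\|D\Phi_T\|_\infty\ge c\Theta-C$$
at a time $T\le C\Theta\delta^{-2s-1}$.

*Proof.* There are seven steps.

### Step 1. The tuning wave

Fix $k\ne0$ and put $\theta'=\varphi'+k\cdot x$. Profiles now depend on $(\theta,\theta')$, and $[\,\cdot\,]$ averages over both. Series in $\varrho$ are truncated at degree $P$.

We construct a real odd formal solution
$$w_\varrho=W\psi_\varrho,\qquad\psi_\varrho=\varrho\sin\theta'+O(\varrho^2),$$
with $\dot\varphi'=\omega'(\varrho)=\mu(k)+O(\varrho)$. At each order the source is real and even. The divisors are
$$\omega\cdot\ell+n\mu(k)-\mu(k_\ell+nk),\qquad k_\ell+nk\ne0.$$
By (NR), the only obstruction is $(\ell,n)=(0,\pm1)$. It is a multiple of $\cos\theta'$, and we remove it by choosing the next coefficient of $\omega'$. The coefficient of $\varrho^n$ has degree at most $n$ in $\theta'$.

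Write $u_\varrho=u_{w_\varrho}$, and put
$$\mathcal T=\partial_\omega+\omega'\partial_{\varphi'}+u_\varrho\cdot\nabla,\qquad X_\varrho=X+\nabla^\perp w_\varrho .$$
The linearization of (4) at $w_\varrho$ is $\mathcal T\phi=X_\varrho\cdot\nabla\mathcal G\phi$.

The operator $\mathcal T$ is formally invertible on profiles of zero average, with divisors $\omega\cdot\ell+n\mu(k)$. In particular, there is a real odd $\mathsf h=O(\varrho)$ such that $y=x+\mathsf h$ satisfies $\mathcal Ty=O(\varrho^{P+1})$.

### Step 2. Short waves

Let $\zeta=(I+D\mathsf h)^T\xi$. We seek a solution of the linearized equation with vorticity $e^{i\mathsf mt+i\xi\cdot y}\mathsf c$ and stream function $e^{i\mathsf mt+i\xi\cdot y}\mathsf a$. The equations are
$$\mathsf c=-(\nabla+i\zeta)\cdot G(\nabla+i\zeta)\mathsf a,\qquad(\mathcal T+i\mathsf m)\mathsf c=X_\varrho\cdot(\nabla+i\zeta)\mathsf a. \tag{12}$$
Expand
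$$\mathsf c=1+\sum_{n=1}^P\mathsf c_n,\qquad\mathsf a=\sum_{n=2}^{P+2}\mathsf a_n,\qquad\mathsf m=\sum_{n=1}^P\mathsf m_n,$$
where the index $n$ denotes homogeneity $-n$ in $\xi$.

The first equation determines $\mathsf a_{n+2}$ from $\mathsf c_n$ and earlier terms. In the second, the average determines $\mathsf m_n$, and inverting $\mathcal T$ determines $\mathsf c_n$. By parity, all Fourier coefficients of $\mathsf a$ and $\mathsf c$ are real, and $\mathsf m$ is real. The leading terms are $\mathsf a_2=1/G(\zeta)$ and
$$\mathsf m_1(\xi,\varrho)=\Big[\frac{X_\varrho\cdot\zeta}{G(\zeta)}\Big]=m(\xi)+\varrho^2\mathsf t_k(\xi)+O(\varrho^3). \tag{13}$$

### Step 3. Choice of $k$

The function $m$ is odd and analytic on the unit circle, and it is not identically zero by (T). So it changes sign at some point $\xi_0$. We claim that $\mathsf t_k(\xi_0)\ne0$ for some $k$.

Let $k\to\infty$ along a rational ray on which $m\ne0$. We have
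$$W\sin\theta'=\sin\theta'+O(|k|^{-1}),\qquad\mathcal GW\sin\theta'=\frac{\sin\theta'}{G(k)}+O(|k|^{-3}).$$
Also $\mu(k)=m(k)+O(|k|^{-2})$, because $\mathcal D=[\mathcal KW]$. For $\ell\ne0$, the argument for (11) gives $|\omega\cdot\ell\pm\mu(k)|\gtrsim|\ell|^{-C}$, uniformly in $k$.

Thus only the $\ell=0$ mode contributes to the leading part of $\mathsf h$. The coefficients of $\varrho$ in $\mathsf h$ and $X_\varrho$ are
$$-k^\perp\frac{g(k)}{m(k)}\sin\theta'+O(|k|^{-1})\qquad\text{and}\qquad k^\perp\cos\theta'+O(1).$$
Their coefficients of $\varrho^2$ enter $\mathsf t_k$ only through their $\theta'$-averages. These averages are $O(1)$, since their sources are $O(1)$ and their divisors do not involve $k$. Expanding (13) therefore gives
$$\mathsf t_k(\xi)=\frac{(k^\perp\cdot\xi)^2g(k)^2}{4m(k)^2}\Big((k\cdot\partial)^2m(\xi)-2\frac{m(k)}{g(k)}\,k\cdot\partial g(\xi)\Big)+O(|k|).$$
The main term is homogeneous of degree 2 in $k$.

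If $\mathsf t_k(\xi_0)=0$ for all $k$, then by continuity
$$(k\cdot\partial)^2m(\xi_0)=2\frac{m(k)}{g(k)}\,k\cdot\partial g(\xi_0)\qquad(k\in\mathbb R^2\setminus\{0\}).$$
The linear form $k\cdot\partial g(\xi_0)$ is nonzero, since $g>0$ is homogeneous of degree $-2$. The quadratic form on the left vanishes on its kernel, so it is divisible by this linear form. Then $m/g$ is linear, contradicting (T).

We now fix $k$ with $\mathsf t=\mathsf t_k(\xi_0)\ne0$.

### Step 4. A resonant approximate solution

Choose unit vectors $\xi_\delta\to\xi_0$ with $m(\xi_\delta)=-\delta^2\mathsf t$. Let $R=C_1\delta^{-2}$, and let $j$ be a lattice point nearest to $R\xi_\delta$. For $\varrho\le2\delta$,
$$R\,\mathsf m(j,\varrho)=(\varrho^2-\delta^2)\mathsf t+o(\delta^2)+O(R^{-1}).$$
For a large fixed $C_1$, there is therefore $\varrho\in[\delta/2,2\delta]$ with $\mathsf m(j,\varrho)=0$.

Fix this $\varrho$. Put $\xi=j$, $\varepsilon=\delta R^{-s}$, and
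$$\phi=-\operatorname{div}G\nabla\operatorname{Re}(e^{ij\cdot y}\mathsf a).$$
Then $\phi$ solves the linearized equation up to an amplitude $O(R^{-P}+R\delta^{P+1})$.

Using $\zeta^\perp\cdot\zeta=0$ and the reality of $\mathsf a_2$, we find
$$\{\mathcal G\phi,\phi\}=\operatorname{Re}\Big(e^{2ij\cdot y}\big(r_2+O(\delta/R)\big)\Big)+r_0+O(\delta/R^2).$$
Here $r_2=\frac i2\,j\cdot\nabla^\perp(1/G(j))$, and $r_0=O(R^{-2})$ is the non-oscillating part at $\varrho=0$. Both depend only on $\theta$ and have zero spatial mean.

By (G3), we can solve $\partial_\omega\mathsf c'=-r_2$ and $(\partial_\omega-\mathcal K)\mathsf c''=-r_0$, with $\mathsf c'=O(R^{-1})$ and $\mathsf c''=O(R^{-2})$. Set
$$\phi_2=\mathsf c''-\operatorname{div}G\nabla\operatorname{Re}\frac{e^{2ij\cdot y}\mathsf c'}{4G(j)},\qquad\mathsf w=\varepsilon\phi+\varepsilon^2\phi_2,\qquad w^a=w_\varrho+\mathsf w.$$
Then $\|w^a\|_{H^s}\lesssim\delta$. For $n\le3$ we have $|\nabla^n\mathsf w|\lesssim\varepsilon R^n$ and $|\nabla^nu_{\mathsf w}|\lesssim\varepsilon R^{n-1}$.

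We measure errors in the norm
$$\|\mathsf e\|_*=R\|\mathsf e\|_{H^{-1}}+R^{-2}\|\mathsf e\|_{H^2},$$
so that $\|\mathsf e\|_{H^t}\le R^t\|\mathsf e\|_*$ for $-1\le t\le2$. A bounded profile has norm $O(R)$. After multiplication by $e^{inj\cdot y}$, with $n\ne0$ fixed, it has norm $O(1)$, by one integration by parts.

Let $\mathcal R$ be the residual of $w^a$ in (4). In this norm, its terms of order at most 1 in $\varepsilon$ are $O(\delta^{P-1})$. Its quadratic terms are $O(\delta\varepsilon^2/R)$, by the choice of $\phi_2$. Its higher terms are $O(\varepsilon^3)$. Hence, uniformly in $(\varphi,\varphi')$,
$$\|\mathcal R\|_*\lesssim\delta\varepsilon^2/R. \tag{14}$$

### Step 5. Modulation

The frequency $\omega'$ depends on the amplitude, so errors can make the phase drift. Let $w$ be the solution with the same initial value as $w^a$ at $\varphi=\varphi'=0$. Write
$$w=w^a(\omega t,\varphi'(t))+\mathsf e,\qquad\tilde{\mathsf e}=W^{-1}\mathsf e,\qquad\dot\varphi'=\omega'+\vartheta/\varrho,$$
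and determine $\vartheta$ by the constraint
$$(\tilde{\mathsf e},\cos\theta')=0. \tag{15}$$
We work under the bootstrap assumption $\|\mathsf e\|_*\le\varepsilon R^{-5/4}$. By Sobolev embedding, $U=u_{\mathsf w}+u_{\mathsf e}$ then satisfies $\|U\|_{\rm Lip}\lesssim\varepsilon$. Put
$$\mathsf E=\varepsilon\|\mathsf e\|_*+\delta\varepsilon^2/R.$$

Let $\mathcal L=Q(\psi_\varrho,\cdot)+Q(\cdot,\psi_\varrho)$ and $Z=\varrho^{-1}\partial_{\varphi'}\psi_\varrho=\cos\theta'+O(\varrho)$. Then
$$\partial_t\tilde{\mathsf e}=(\mathcal D+\mathcal L)\tilde{\mathsf e}-\vartheta Z-W^{-1}\Big(U\cdot\nabla\mathsf e+u_{\mathsf e}\cdot\nabla\mathsf w+\mathcal R+\frac\vartheta\varrho\partial_{\varphi'}\mathsf w\Big).$$
Writing the transport terms in divergence form for the $H^{-1}$ bounds, we have
$$\|u_{\mathsf e}\cdot\nabla\mathsf w\|_*\lesssim\varepsilon\|\mathsf e\|_*,\qquad|(W^{-1}(U\cdot\nabla\mathsf e),\cos\theta')|\lesssim\varepsilon\|\mathsf e\|_{H^{-1}}.$$
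Also $\|\varrho^{-1}\partial_{\varphi'}\mathsf w\|_*\lesssim\varepsilon R$.

Differentiating (15) gives a linear equation for $\vartheta$, with coefficient
$$(Z,\cos\theta')+O(\varepsilon+\|\mathsf e\|_{H^{-1}}/\varrho)=\tfrac12+o(1).$$
So the modulation is well defined, and $\vartheta=\vartheta_0(\tilde{\mathsf e})+O(\mathsf E/R)$, where
$$\vartheta_0(\tilde{\mathsf e})=\frac{(\mathcal L\tilde{\mathsf e},\cos\theta')+(\mu(k)-\omega')(\tilde{\mathsf e},\sin\theta')}{(Z,\cos\theta')}=O(\varrho\|\mathsf e\|_{H^{-1}}).$$
With $\mathcal L'=\mathcal L-Z\vartheta_0(\cdot)$, we obtain
$$\partial_t\tilde{\mathsf e}=(\mathcal D+\mathcal L')\tilde{\mathsf e}-W^{-1}(U\cdot\nabla\mathsf e)+O_{\|\cdot\|_*}(\mathsf E). \tag{16}$$

### Step 6. The error estimate

For $d\in\{-1,2\}$, put $z=\langle\nabla\rangle^d\tilde{\mathsf e}$ and $T_d=\langle\nabla\rangle^d\mathcal L'\langle\nabla\rangle^{-d}$. The operator $T_d+u_\varrho\cdot\nabla$ has order zero.

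The coefficient of $\varrho^n$ in $T_d$ is a sum of terms
$$e^{i\ell\cdot\varphi+il\varphi'}\operatorname{Op}(k_\ell+lk,a),\qquad|l|\le3n.$$
The weights $a$ are imaginary, because $\psi_\varrho$ and $\sin\theta'$ are odd, $Z$ and $\cos\theta'$ are even, and $Q$ has real weights.

Repeat the construction of Section 5, using (10) and (11), with $\varrho^ne^{il\varphi'}$ in place of $\psi_{k_1}\cdots\psi_{k_n}$. The tuple $\mathbf k$ now consists of $|l|$ copies of $\operatorname{sign}(l)k$. We obtain $A=I+O(\varrho)$, of order zero and with real weights, such that
$$(\partial_\omega+\omega'\partial_{\varphi'})A+[A,\mathcal D]+AT_d+T_d^*A$$
consists of trivial terms with imaginary weights, plus an operator of norm $O(\varrho^{P+1})$.

The nonzero trivial monomials are $|z_\xi|^2$, $(z_ke^{-i\varphi'})^2$, and the conjugate of the latter. By (15), $z_ke^{-i\varphi'}$ is imaginary, so all of them are real. They therefore do not contribute to the derivative of
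$$\mathcal E_d=\operatorname{Re}(Az,z)\simeq\|\mathsf e\|_{H^d}^2.$$
The extra term $(\vartheta/\varrho)\partial_{\varphi'}A$ has norm $O(|\vartheta|)=O(\varepsilon)$.

It remains to estimate the transport term in (16). Write $\mathcal E_d=(\mathcal A\langle\nabla\rangle^d\mathsf e,\langle\nabla\rangle^d\mathsf e)$, with $\mathcal A$ a self-adjoint pseudodifferential operator of order zero. Since $U\cdot\nabla$ is skew-adjoint, only its commutators with $\mathcal A$ and $\langle\nabla\rangle^d$ contribute.

We use the Calderón–Coifman–Meyer estimate [13]: if $B$ is a pseudodifferential operator of order one, then $\|[B,U]\|_{L^2\to L^2}\lesssim\|U\|_{\rm Lip}$. The constant depends on finitely many symbol seminorms. The identities
$$[\mathcal A,U\cdot\nabla]=\sum_i\big([\mathcal A\partial_i,U_i]+U_i[\mathcal A,\partial_i]\big),$$
$$[\langle\nabla\rangle^{-1},U\cdot\nabla]\langle\nabla\rangle=\langle\nabla\rangle^{-1}\operatorname{div}[U,\langle\nabla\rangle]$$
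show that both of these operators have norm $O(\varepsilon)$. For $d=2$, the Leibniz rule and $H^{1/2}\subset L^4$ give
$$\|[\Delta,U\cdot\nabla]\mathsf e\|_{L^2}\lesssim\varepsilon\|\mathsf e\|_{H^2}+\varepsilon R\|\mathsf e\|_{H^1}+\|\mathsf e\|_{H^{3/2}}^2\lesssim\varepsilon R^2\|\mathsf e\|_* .$$

Consequently $\mathcal E=R^2\mathcal E_{-1}+R^{-4}\mathcal E_2\simeq\|\mathsf e\|_*^2$ satisfies $|\dot{\mathcal E}|\lesssim\mathsf E\|\mathsf e\|_*$. Since $\mathsf e(0)=0$, Gronwall's inequality gives
$$\|\mathsf e(t)\|_*\le C_\Theta\,\delta\varepsilon/R\qquad\text{for }0\le t\le T:=\Theta/\varepsilon.$$
As $\delta R^{1/4}\to0$, this closes the bootstrap. It also gives $\|u_{\mathsf e}\|_\infty+|\vartheta|=o(\varepsilon/R)$.

### Step 7. The flow

For a $2\times2$ matrix $B$ we have $B(B^Tj)^\perp=(\det B)j^\perp$. Along a particle trajectory of $w$, the coordinate $y$ therefore satisfies
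$$\dot y=\mathcal Ty+\frac\vartheta\varrho\partial_{\varphi'}\mathsf h+(I+D\mathsf h)U=-\varepsilon\,\frac{j^\perp}{G(j)}\sin(j\cdot y)+o(\varepsilon/R).$$
So $j\cdot y$ changes by $o(1)$ on $[0,T]$.

Take two particles at initial distance $O(1/R)$, with $j\cdot y=0$ and $j\cdot y=\pi/2$. Since $G(j)\simeq R^2$, their lifts are at distance at least $(c\Theta-C)/R$ at time $T$. This proves the bound on $D\Phi_T$. Finally, $T=\Theta R^s/\delta\lesssim\Theta\delta^{-2s-1}$. ∎

## 7. Proof of Theorem 1

Let $s_N\ge N$ be a threshold from Proposition 6 for the exponent $N+1$.

For each $r$ and each $\gamma=1/n$, take $S$ and $\eta$ from Proposition 3. The good triples violating (NR$_r$) or (T) form a Borel set. For fixed $(\lambda,\omega)$, the corresponding set of $f$ has probability zero, by conditioning on the coefficients outside $\mathcal I_0$. By Fubini, for almost every $f$ and almost every $\lambda$, the union of these countably many sets has a null $\omega$-section.

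Given $s$, only finitely many $N$ satisfy $s_N\le s$. Choose $S$ and $\eta(\gamma)$ so that Propositions 2, 3, 6 and 8 apply at all the required orders. Let $\mathcal O_{\lambda,s}$ consist of those $\omega$ for which the wave is $(\gamma,S,\eta(\gamma))$-good for some $\gamma=1/n$, and satisfies (T) and the required conditions (NR).

By Theorem A and the estimate following it, $\limsup|\Omega\setminus\mathcal O_{\lambda,s}|\le C\gamma$ for every $\gamma$, as $\lambda\to\infty$ outside a null set. Hence the limit is zero.

Proposition 6 gives the stability time $c\delta^{-N-1}$. After undoing the rescaling, this exceeds $\delta^{-N}$ for small $\delta$. This proves (a).

Proposition 8 and Lemma 7 with $\delta'=\delta$ give the first assertion of (b), after adjusting constants. For the second, keep $\delta'$ fixed, choose $\Theta$ large, and then take $\delta\ll\delta'$. ∎

**Genericity cannot be dropped.** Choose $\ell$ with $k_\ell$ a nonzero multiple of $(0,1)$, and let $f=\cos(\ell\cdot\theta)$. The wave depends only on $(t,x_2)$, and $v_\lambda+\delta\cos x_2$ is an exact solution of (1). The gradient of its flow grows like $\delta t$. By Lemma 7, some perturbation of size $O(\delta)$ grows by any prescribed factor within a time $O(\delta^{-1})$.
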